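\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}

\newcommand{\sub}[1]{\underline{#1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Bier}{\mathrm{Bier}}
\newcommand{\Z}{\mathbb{Z}}

\title{Non-polytopal lattices in quasiparabolic Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruhat intervals that are lattices are known to be face lattices of convex polytopes. We show that this fails for quasiparabolic sets, the common generalization of Coxeter groups and fixed point free involutions. The dual of the face lattice of every Bier sphere is an interval in a quasiparabolic Bruhat order. Doubly exponentially many lattices arise in this way, and almost none of them is polytopal. We also show that Dyer's labellings need not extend from a convex copy of a Coxeter group to the surrounding Bruhat order on involutions.
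\end{abstract}

\maketitle

\section{Introduction}

An interval in the Bruhat order on a Coxeter group is seldom a lattice. When it is, a great deal can be said about it.
\begin{itemize}
\item A principal order ideal is a lattice only if it is Boolean, by work of du Cloux \cite{Cloux}. Tenner \cite{Tenner} described the permutations with such ideals by pattern avoidance, and Hultman and Vorwerk \cite{HV} did the same in the Bruhat order on involutions.
\item An arbitrary interval is a lattice precisely when no subinterval is isomorphic to the Bruhat order on $\mathfrak{S}_3$. This is an unpublished theorem of Dyer; see \cite[Section 2.2]{GG}.
\item Every interval which is a lattice is the face lattice of a convex polytope. Bossinger, Gorsky and Simental \cite{BGS} proved this for finite Weyl groups, following work of Gorsky, Kim and Sherman-Bennett in type $A$. Gao and Gui \cite{GG}, building on results of Dyer, proved it for all Coxeter groups.
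\end{itemize}

Since the work of Richardson and Springer \cite{RS}, much effort has gone into carrying the theory of the Bruhat order over to involutions and related sets. Rains and Vazirani \cite{RV} introduced quasiparabolic sets for this purpose. Coxeter groups are examples, and so are the fixed point free involutions in a symmetric group. The usual tool for such transfers is the lifting property, formalized by special matchings. It shows that open intervals are PL spheres for twisted involutions \cite{H07}, and PL balls or spheres for quasiparabolic sets \cite{AHH}.

One may ask whether polytopality is also a consequence of this common framework. Our main result implies that it is not. The Bier posets in the statement are recalled in Subsection \ref{ss:bier}.

\begin{theorem}\label{th:main}
Let $U$ be a finite Coxeter group and $J$ a nonempty proper order ideal in its Bruhat order. There is a transitive quasiparabolic set for the Coxeter group $U*\Z/2\Z$ whose Bruhat order is a zircon and has an interval isomorphic to the dual of $\Bier(U,J)$.
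\end{theorem}

Taking $U=(\Z/2\Z)^m$ produces every Bier sphere.

\begin{corollary}\label{co:main}
For every $m\ge 20$, a right-angled Coxeter group of rank $m+1$ has a quasiparabolic set with a Bruhat interval of length $m$ which is a lattice but not the face lattice of a convex polytope.
\end{corollary}

That most Bier spheres are non-polytopal was observed by Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler \cite{BPSZ}. What is new here is their realization as Bruhat intervals.

These results fall short of the principal open question in the area, Incitti's conjecture that the Bruhat order on the involutions of any Coxeter group is EL-shellable \cite{Incitti,H05}. We neither prove nor disprove it, and we do not decide whether lattice intervals of involutions are polytopal. About the involutions themselves we prove only Proposition \ref{pr:label}, which rules out one natural approach to the conjecture.

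Section \ref{se:prel} fixes notation and collects background. Theorem \ref{th:main} is proved in Section \ref{se:main}. In Section \ref{se:enum} we count the resulting lattices and deduce Corollary \ref{co:main}. Section \ref{se:inv} concerns involutions and ends with an open problem.

\section{Preliminaries}\label{se:prel}

\subsection{Coxeter groups}
Our reference for Coxeter groups is \cite{BB}. Let $(W,S)$ be a Coxeter system with identity $e$, length function $\ell$ and set of reflections $T$. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $t\in T$, $s\in S$, $t\ne s$ and $\ell(g)<\ell(gt)$, then $\ell(gs)<\ell(gts)$.
\item[(F2)] The products of the subwords of a reduced expression for $g$ are exactly the elements below $g$ in the Bruhat order.
\item[(F3)] If $W$ is finite with longest element $w_0$, then $g\mapsto w_0g^{-1}$ is an anti-automorphism of the Bruhat order.
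\end{enumerate}

\subsection{Quasiparabolic sets}
Let $W$ act from the right on a set $X$. Suppose $\hgt:X\to\Z$ satisfies $|\hgt(xs)-\hgt(x)|\le 1$ for all $x\in X$ and $s\in S$. Following \cite{RV}, $X$ is called \emph{quasiparabolic} if, for all $x\in X$, $t\in T$ and $s\in S$,
\begin{enumerate}
\item[(Q1)] $\hgt(xt)=\hgt(x)$ implies $xt=x$;
\item[(Q2)] $\hgt(xt)>\hgt(x)$ and $\hgt(xts)<\hgt(xs)$ imply $xt=xs$.
\end{enumerate}
Write $x\to y$ if $y=xt$ for some $t\in T$ and $\hgt(x)<\hgt(y)$. The \emph{Bruhat order} on $X$ is the partial order generated by these relations.

A \emph{special matching} of a poset is an involution $M$ which sends each element to an upper or a lower cover, and which satisfies $M(x)<M(y)$ whenever $y$ covers $x$ and $M(x)\ne y$. A \emph{zircon} is a poset in which the principal order ideal of each non-minimal element is finite and has a special matching \cite{Marietti,H08}.

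The next proposition is essentially contained in \cite{RV,AHH}. We include the short proof in the case that we need.

\begin{proposition}\label{pr:subword}
Let $X$ be quasiparabolic. Assume that every generator changes every height by exactly one. Assume also that there is an element $x_0$ of height zero such that every $y\in X$ has the form $y=x_0s_1\cdots s_k$ with $s_i\in S$ and $k=\hgt(y)$. Then, for any such expression,
\[
\{x\in X: x\le y\}=\{x_0s_{i_1}\cdots s_{i_j}: 1\le i_1<\cdots<i_j\le k\}.
\]
Moreover, $X$ is a zircon.
\end{proposition}

\begin{proof}
Reflections have odd length, so they change the parity of the height. Hence (Q2) says that
\begin{equation}\label{eq:transport}
x\to y \text{ and } xs\ne y \quad\Longrightarrow\quad xs\to ys .
\end{equation}
Fix $s\in S$, and let $x^-<x^+$ be the two elements $x$ and $xs$. If $x\to y$, then either $xs=y$, or both $x<y$ and $xs<ys$. In each case $x^-\le y^-$ and $x^+\le y^+$. By transitivity, these inequalities hold whenever $x\le y$.

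Now take $s=s_k$, so that $ys=x_0s_1\cdots s_{k-1}$ has height $k-1$. By the above, $x\le y$ if and only if $x^-\le ys$. Thus, if $B$ is the ideal below $ys$, the ideal below $y$ is $B\cup Bs$. The first assertion follows by induction on $k$. The ideal $B\cup Bs$ is finite and stable under $s$. Every cover relation is a relation $x\to y$, so $s$ acts on this ideal as a special matching, by \eqref{eq:transport}.
\end{proof}

\subsection{Bier posets}\label{ss:bier}
Let $P$ be a finite bounded poset and $J$ a nonempty proper order ideal. The \emph{Bier poset} $\Bier(P,J)$ of \cite{BPSZ} consists of the intervals $[p,a]$ with $p\in J$ and $a\notin J$, ordered by reverse inclusion, together with an added maximum.

Suppose $P$ is the Boolean lattice of subsets of $[m]=\{1,\dots,m\}$, so that $J$ is a simplicial complex. Encode $[p,a]$ by the set
\[
p\cup\{i': i\in[m]\setminus a\}\subseteq\{1,\dots,m,1',\dots,m'\}.
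\]
These sets form a simplicial complex $\Sigma(J)$, and $\Bier(P,J)$ is its face lattice. By a theorem of Bier, $\Sigma(J)$ is a sphere of dimension $m-2$; see \cite{BPSZ}. It is called a \emph{Bier sphere}.

\section{Bier posets as Bruhat intervals}\label{se:main}

Throughout this section, $(U,R)$ is a finite Coxeter system with longest element $w_0$, and $J\subseteq U$ is an order ideal with $e\in J$ and $w_0\notin J$. Let $W=U*\langle c\rangle$ be the free product of $U$ with a group of order two. It is a Coxeter group with generating set $S=R\cup\{c\}$.

The idea is to let $c$ commute with an initial segment $g\in U$ of a word when $g\in J$, and to let it act freely otherwise.

\subsection{The construction}

\begin{definition}\label{de:X}
Let $X$ be the set of tuples $x=(\varepsilon;g_0,\dots,g_k)$, where $\varepsilon\in\{0,1\}$, $k\ge0$ and $g_i\in U$, such that
\[
g_0\notin J \quad\text{and}\quad g_1,\dots,g_{k-1}\ne e \qquad\text{whenever } k\ge1.
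\]
Put $\hgt(x)=\varepsilon+k+\ell(g_0)+\cdots+\ell(g_k)$.
\end{definition}

Call $x$ \emph{inner} if $k=0$, and a \emph{root} if $k\ge1$ and $g_k=e$. The group $U$ acts on $X$ by right multiplication on the last entry. Its orbits are called \emph{blocks}. We let $c$ interchange
\begin{enumerate}
\item[(C1)] $(0;g)$ and $(1;g)$, for each $g\in J$;
\item[(C2)] each root $(\varepsilon;g_0,\dots,g_{k-1},e)$ and the tuple $(\varepsilon;g_0,\dots,g_{k-1})$.
\end{enumerate}
Every element of $X$ belongs to exactly one of these pairs. Indeed, an element which is neither a root nor an inner element with entry in $J$ becomes a root when $e$ is appended. We therefore have an action of $W$ on $X$, in which every generator changes every height by exactly one.

The element $x_0=(0;e)$ is the only one of height zero. Every other element is lowered by some generator: by one in $R$ if its last entry is not $e$, and by $c$ otherwise. So the action is transitive, and all hypotheses of Proposition \ref{pr:subword} hold once $X$ is known to be quasiparabolic.

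Let $G\subseteq W$ be the set of elements with no reduced expression beginning with $c$. These are the products $h_1ch_2\cdots ch_j$ with $h_i\in U$ and $h_1,\dots,h_{j-1}\ne e$. The following lemma is immediate from this normal form and (C2).

\begin{lemma}\label{le:branch}
Let $g\in G$.
\begin{enumerate}
\item If $z$ is a root, then $\hgt(zg)=\hgt(z)+\ell(g)$.
\item If $s\in S$, then $gs\in G$ unless $g=e$ and $s=c$. \qed
\end{enumerate}
\end{lemma}

\subsection{Verification of the axioms}
We describe a family of pairs which contains every relation $x\to y$ and is stable under the generators.

\begin{definition}\label{de:good}
An ordered pair of elements of $X$ is \emph{good} if it has one of the following three types.
\begin{enumerate}
\item[I.] Both elements lie in the same block, and their last entries are $g$ and $gt$, where $t$ is a reflection of $U$ and $\ell(g)<\ell(gt)$.
\item[II.] The pair is $((0;g),(1;g))$ for some $g\in U$.
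\item[III.] The pair is $(xg,zg)$, where $z$ is a root, $g\in G$, and either $x=zc$ or $(xc,zc)$ has type I or II.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:good}
Let $x,y\in X$ and $s\in S$.
\begin{enumerate}
\item If $\hgt(x)<\hgt(xs)$, then $(x,xs)$ is good.
\item If $(x,y)$ is good, then $\hgt(x)<\hgt(y)$.
\item If $(x,y)$ is good and $xs\ne y$, then $(xs,ys)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pair has type I if $s\in R$. It has type II if it comes from (C1), and type III with $g=e$ if it comes from (C2).

(2) This is clear for types I and II. Consider a pair $(xg,zg)$ of type III. Since $z$ is a root, $\hgt(z)=\hgt(zc)+1$. If $x=zc$, then $\hgt(x)<\hgt(z)$. Otherwise,
\[
\hgt(x)\le\hgt(xc)+1\le\hgt(zc)<\hgt(z).
\]
In both cases, Lemma \ref{le:branch} gives
\[
\hgt(xg)\le\hgt(x)+\ell(g)<\hgt(z)+\ell(g)=\hgt(zg).
\]

(3) We treat the three types in turn.

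{\bf Type I.} Let the last entries be $g$ and $gt$. If $s\in R$, then $t\ne s$ because $xs\ne y$. The last entries of $xs$ and $ys$ are $gs$ and $gs\cdot sts$, so $(xs,ys)$ has type I by (F1).

Let $s=c$. If $y$ is inner and $gt\in J$, then $g\in J$, since $J$ is an order ideal. In this case $xc$ and $yc$ lie in the other inner block and have the same entries as $x$ and $y$, so they form a pair of type I. In all remaining cases $yc$ is a root, because $gt\ne e$. Then $(xc,yc)$ has type III, with the identity as the element of $G$.

{\bf Type II.} If $s\in R$, the new pair again has type II. If $s=c$, then $g\notin J$ because $xc\ne y$. Hence $yc$ is a root, and $(xc,yc)$ has type III.

{\bf Type III.} Write the pair as $(x'g,zg)$. By Lemma \ref{le:branch}, $(x'gs,zgs)$ has type III unless $g=e$ and $s=c$. In that case the hypothesis reads $x'c\ne z$, so $(x'c,zc)$ has type I or II by definition.
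\end{proof}

\begin{proposition}\label{pr:qp}
The $W$-set $X$ is quasiparabolic.
\end{proposition}

\begin{proof}
Let $\mathcal{G}$ be the family of sets $\{x,y\}$ such that $(x,y)$ is good. It is stable under each $s\in S$. Indeed, if $xs=y$, the set is unchanged, and otherwise Lemma \ref{le:good}(3) applies. Thus $\mathcal{G}$ is stable under $W$.

Take $x\in X$ and a reflection $t=w^{-1}s'w$ of $W$, where $s'\in S$. With $x'=xw^{-1}$, we have $\{x,xt\}=\{x',x's'\}w$. This set belongs to $\mathcal{G}$ by Lemma \ref{le:good}(1). Hence $\hgt(xt)\ne\hgt(x)$ by Lemma \ref{le:good}(2), and (Q1) holds.

If $\hgt(xt)>\hgt(x)$, it must be $(x,xt)$ that is good. Then for $s\in S$, either $xs=xt$ or $(xs,xts)$ is good. In the latter case $\hgt(xs)<\hgt(xts)$. This proves (Q2).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
By Propositions \ref{pr:subword} and \ref{pr:qp}, $X$ is a zircon. We shall identify the interval between
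\[
u=(1;w_0)\qquad\text{and}\qquad v=(0;w_0,w_0).
\]

Let $a,b\in U$ with $a\notin J$. Then $(0;a,b)=x_0\,a\,c\,b$, and this element has height $\ell(a)+1+\ell(b)$. Apply Proposition \ref{pr:subword} to a reduced expression for $a$, followed by $c$, followed by a reduced expression for $b$. By (F2), the elements below $(0;a,b)$ are the following, where $a'\le a$ and $b'\le b$:
\begin{equation}\label{eq:ideal}
(0;a'b'),\qquad (1;a'b')\ \text{ with } a'\in J,\qquad (0;a',b')\ \text{ with } a'\notin J.
\end{equation}

Every inner element other than $u$ has smaller height than $u$. Taking $a=b=w_0$ in \eqref{eq:ideal}, we see that each element of $[u,v]$ other than $u$ has the form $(0;a,b)$.

Put $p=w_0b^{-1}$. We claim that
\begin{equation}\label{eq:above}
u\le(0;a,b)\quad\Longleftrightarrow\quad p\in J \text{ and } p\le a.
\end{equation}
By \eqref{eq:ideal}, the left hand side holds if and only if $a'b'=w_0$ for some $b'\le b$ and some $a'\le a$ with $a'\in J$. Given such a factorization, (F3) yields $p\le w_0(b')^{-1}=a'$. Hence $p\in J$ and $p\le a$. Conversely, if $p\in J$ and $p\le a$, we may take $a'=p$ and $b'=b$. This proves \eqref{eq:above}.

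In particular $u\le v$, and the map $(0;a,b)\mapsto[w_0b^{-1},a]$ is a bijection from $[u,v]\setminus\{u\}$ to the set of intervals $[p,a]$ of $U$ with $p\in J$ and $a\notin J$. By \eqref{eq:ideal}, $(0;a',b')\le(0;a,b)$ if and only if $a'\le a$ and $b'\le b$. By (F3), this says that the first of the corresponding intervals is contained in the second. Sending $u$ to the added maximum, we obtain an anti-isomorphism from $[u,v]$ to $\Bier(U,J)$. \qed

\begin{example}
Let $U=(\Z/2\Z)^m$, whose Bruhat order is the Boolean lattice on $[m]$. Then $W$ is right-angled of rank $m+1$ and does not depend on $J$. The interval $[u,v]$ has length $m$ and is dual to the face lattice of $\Sigma(J)$. For instance, if $m=3$ and $J$ consists of the empty set and the three singletons, $[u,v]$ is the face lattice of a hexagon.
\end{example}

\section{Enumeration}\label{se:enum}

We now compare the number of these lattices with the number of polytopes. The argument follows the count of Bier spheres in \cite{BPSZ}. It rests on the theorem of Goodman and Pollack \cite{GP} that there are at most $n^{d(d+1)n}$ combinatorial types of simplicial $d$-polytopes with $n$ labelled vertices.

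\begin{proposition}\label{pr:count}
Let $m\ge4$ and $N=\binom{m}{\lfloor m/2\rfloor}$. The quasiparabolic sets of $(\Z/2\Z)^m*\Z/2\Z$ contain at least $2^N/(2m)!$ pairwise non-isomorphic Bruhat intervals which are lattices of length $m$ with $2m$ coatoms, and whose duals are face lattices of simplicial spheres. At most $(2m)^{2m^2(m-1)}$ of these are face lattices of convex polytopes.
\end{proposition}

\begin{proof}
Let $k=\lfloor m/2\rfloor$. There are $2^N$ simplicial complexes $J$ on $[m]$ which contain all sets of size less than $k$ and no set of size greater than $k$. Since $2\le k\le m-2$, each $\Sigma(J)$ uses all $2m$ vertices. The faces of $\Sigma(J)$ without primed vertices are precisely those of $J$. So we obtain $2^N$ distinct labelled spheres, and at most $(2m)!$ of them share an isomorphism type. Theorem \ref{th:main} realizes the duals of their face lattices as Bruhat intervals.

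If such an interval is the face lattice of a polytope, the polar polytope is simplicial of dimension $m-1$ and has boundary complex $\Sigma(J)$. The bound of Goodman and Pollack, with $n=2m$ and $d=m-1$, completes the proof.
\end{proof}

Since $N$ grows exponentially in $m$, the proportion of polytopal lattices among those in Proposition \ref{pr:count} tends to zero.

\begin{proof}[Proof of Corollary \ref{co:main}]
By the preceding proof, some $\Sigma(J)$ is non-polytopal as soon as
\[
N>2m^2(m-1)\log_2(2m).
\]
For $m=20$, the left hand side is $184756$ and the right hand side is less than $81000$. When $m\ge20$ increases by one, the left hand side is multiplied by at least $21/11$, and the right hand side by less than $6/5$.
\end{proof}

\section{Involutions}\label{se:inv}

Let $\Br(\I(W))$ be the Bruhat order on the involutions of a Coxeter group $W$. It is graded by $\rho(w)=(\ell(w)+\ell'(w))/2$, where $\ell'$ is the absolute length, and every interval of length two has exactly four elements \cite{H05}.

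\begin{remark}
Definition \ref{de:X} imitates the half-braid relations between expressions for involutions; see \cite{HH}. In the notation of \cite{H07,HV}, the involutions of $\mathfrak{S}_4$ satisfy $\sub{s}_1\sub{s}_2=\sub{s}_2\sub{s}_1$ and $\sub{s}_3\sub{s}_2=\sub{s}_2\sub{s}_3$. On the other hand, $\sub{s}_1\sub{s}_3\sub{s}_2=3412$ differs from $\sub{s}_2\sub{s}_1\sub{s}_3=4231$. Thus $\sub{s}_2$ commutes with an initial segment in $\langle s_1,s_3\rangle$ exactly when that segment lies in the order ideal $\{e,s_1,s_3\}$.
\end{remark}

A free factor of order two also gives information about labellings. Let $U$ be any Coxeter group and $W=U*\langle c\rangle$. For $y\in U$, put $\varphi(y)=y^{-1}cy$. This is a reflection of length $2\ell(y)+1$, so $\rho(\varphi(y))=\ell(y)+1$. By (F2), the involutions below $\varphi(y)$ which involve $c$ are the $\varphi(y')$ with $y'\le y$. Hence $\varphi$ embeds the Bruhat order on $U$ as a convex subposet of $\Br(\I(W))$.

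Dyer \cite{Dyer} showed that the Bruhat order on $U$ has EL-labellings of the following kind. The reflections are totally ordered in a suitable way, and either every cover $y'<y$ is labelled by $(y')^{-1}y$, or every cover is labelled by $y(y')^{-1}$. We call any labelling of this form a \emph{reflection labelling}, whatever the total order. It is tempting to look for EL-labellings of the involutions which extend these.

\begin{proposition}\label{pr:label}
Let $U$ be of type $\widetilde{A}_2\times\widetilde{A}_2$. There is an element $y^*\in U$ such that no EL-labelling of the interval $[e,\varphi(y^*)]$ in $\Br(\I(W))$ restricts, via $\varphi$, to a reflection labelling of $[e,y^*]$.
\end{proposition}

\begin{proof}
The Coxeter graph of $U$ consists of two triangles. Choose $y^*$ above all nine elements $sts\cdot qrq$, where $s,t$ are distinct generators in one triangle and $q,r$ are distinct generators in the other. This is possible since the Bruhat order is directed.

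Suppose that an EL-labelling as in the statement exists, and let $\prec$ be the order on the reflections. Consider the middle generator of each triangle with respect to $\prec$. Let $t$ be the smaller of these two and $q$ the larger. Then there are generators $s$ in the triangle of $t$ and $r$ in the triangle of $q$ with
\[
s\prec t\prec q\prec r.
\]

Regard $x=sts\cdot qrq$ as an involution in $W$. It has rank $4$, whereas $w=\varphi(sts\cdot qrq)$ has rank $7$. For $\alpha\in\{st,ts\}$ and $\beta\in\{qr,rq\}$, the involution $\varphi(\alpha\beta)$ has rank $5$, and it lies above $x$ by (F2).

Fix $\beta$. The interval $[x,\varphi(sts\cdot\beta)]$ has length two, so its middle elements are $\varphi(st\cdot\beta)$ and $\varphi(ts\cdot\beta)$. It has an increasing chain, say through $\varphi(\alpha\beta)$. The second edge of this chain is labelled $s$ or $t$. The edge from $\varphi(sts\cdot\beta)$ to $w$ is labelled $q$ or $r$. Therefore
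\[
x<\varphi(\alpha\beta)<\varphi(sts\cdot\beta)<w
\]
is increasing. The two choices of $\beta$ give two increasing maximal chains in $[x,w]$, which is impossible for an EL-labelling.
\end{proof}

Proposition \ref{pr:label} leaves open the existence of EL-labellings of other kinds. Likewise, the order ideal $J$ in Theorem \ref{th:main} is arbitrary, whereas the half-braid relations among involutions are dictated by the Coxeter graph. This suggests the following question.

\begin{problem}
Is every interval in $\Br(\I(W))$ which is a lattice the face lattice of a convex polytope?
\end{problem}

By Corollary \ref{co:main}, an affirmative answer would require more than the fact that $\Br(\I(W))$ is a zircon.

\end{document}
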